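# Multiplicity two for the weakly special threefolds of Rousseau, Turchet and Wang

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rousseau, Turchet and Wang attach weakly special threefolds $X_m$ to a plane curve of degree $d$, and prove hyperbolicity statements for all sufficiently large $m$. We prove these statements for every $m\ge2$ when $d\ge10$, which is optimal, and for explicit $m$ in all other degrees. No genericity is assumed.

## 1. Introduction

Let $D_2=\{x=0\}$ and $D_3=\{y=0\}$, and let $D_4$ be the line at infinity of $\mathbb P^2_{\mathbb C}$. Let $D=\{F(x,y)=0\}$ be a smooth curve of degree $d$ such that $D+D_2+D_3+D_4$ has simple normal crossings. Choose $P_2\in D_2$ and $P_3\in D_3$ lying on no other component. After rescaling, $P_2=(0,1)$ and $P_3=(1,0)$. Let $\mathcal P\subset D$ be any set of at most $d^2$ points off the three lines.

Let $\overline S$ be the blow-up of $\mathbb P^2$ at $\mathcal P\cup\{P_2,P_3\}$. With tildes denoting strict transforms, put
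$$S=\overline S\setminus(\widetilde D_2\cup\widetilde D_3\cup\widetilde D_4),\qquad \Delta_m=\Big(1-\frac1m\Big)\widetilde D+\widetilde D_2+\widetilde D_3+\widetilde D_4 .$$
A holomorphic map $f$ from a Riemann surface to $S$ is an *$m$-orbifold map* if its image is not in $\widetilde D$ and every point of $f^*\widetilde D$ has multiplicity at least $m$.

When $\mathcal P$ is cut out by a second curve of degree $d$, Rousseau, Turchet and Wang [RTW, §6.2] construct for each $m\ge2$ a simply connected, weakly special, nonspecial threefold $X_m$. It has an elliptic fibration $\pi:X_m\to S$ with $\pi^*\widetilde D$ divisible by $m$.

**Previous results.** The main theorem of [RTW], which builds on Corvaja–Zannier [CZ] and the Ru–Vojta method, gives an unspecified $m_0$ such that for $m\ge m_0$ the pair $(\overline S,\Delta_m)$ is pseudo algebraically hyperbolic and all entire curves in $X_m$ are algebraically degenerate. Its extension to higher dimension [GRTW] also needs large $m$. Campana's conjectures predict $m_0=2$.

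As far as I know, the existing results with small multiplicities do not cover this family.

* The methods of [CP, BJR] need $c_1^2>c_2$. Here $c_1^2-c_2=-2-d^2(1+1/m)$.
* The weakly special varieties of [BCJW, J] have a one-dimensional orbifold base.
* The toric results [NWY, GW, GGW, RW] need curves that omit the three lines or are highly ramified over them. Here curves may cross the lines freely at $P_2$ and $P_3$.
* The method of [GHX] varies the equation and treats almost every member of a family.

**New results.** Define $m(d)$ as follows.

| $d$ | $1$ | $2$ | $3$ | $4,\dots,9$ | $\ge10$ |
|---|---|---|---|---|---|
| $m(d)$ | $68$ | $6$ | $4$ | $3$ | $2$ |

**Theorem 1.** *Let $m\ge m(d)$ and let $A$ be ample on $\overline S$. There are a curve $Z\subset\overline S$ and a constant $C>0$ with the following properties.*

1. *Every nonconstant $m$-orbifold map $\mathbb C\to S$ has image in $Z$.*
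2. *Let $\mathcal C$ be a smooth projective curve and $\Sigma\subset\mathcal C$ a finite set. Let $f:\mathcal C\to\overline S$ be nonconstant, with image not in $Z$, and suppose it restricts to an $m$-orbifold map $\mathcal C\setminus\Sigma\to S$. Then*
$$\deg f^*A\le C\,(2g(\mathcal C)-2+|\Sigma|).$$
*Moreover, $(\overline S,\Delta_m)$ is pseudo algebraically hyperbolic.*
3. *For $m$-orbifold maps $f$ from the unit disc with $f(0)$ in a fixed compact subset of $S\setminus Z$, the derivatives $f'(0)$ are bounded.*

**Corollary 2.** *The main theorem of [RTW] holds with $m_0=m(d)$, and in particular with $m_0=2$ for all $d\ge10$. For $m\ge m(d)$, every entire curve in $X_m$ lies in a fibre of $\pi$ or in the fixed surface $\pi^{-1}(Z)$.*

The value $2$ is optimal, since $(e^z,e^{\sqrt2z})$ lifts to a Zariski dense entire curve in $S$. I do not reach the conjectured value for $d\le9$. The proof does not compute $Z$ or $C$, and it says nothing about number fields.

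**Method.** A theorem of Eremenko and Sodin shows that, near a typical point of a scaling limit, a holomorphic curve in an affine surface behaves numerically like a curve with at most two places at infinity. On our surface such curve classes have small self-intersection (§3). For each such class, a count in the style of Bogomolov gives a twisted symmetric differential of negative degree (§4). A metric of Carlson–Griffiths type keeps Brody limits away from the exceptional curves (§§5–6). These facts are combined in §7.

## 2. Results used

We use the standard theorems of Nevanlinna theory, including the lemma on the logarithmic derivative [NW], and the following results.

**(T1)** [H, Theorem 4.1.9]. A sequence of subharmonic functions $u_n$ that is locally uniformly bounded above has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic $u$, or locally uniformly to $u\equiv-\infty$. For compact $K$ one has $\limsup\max_Ku_n\le\max_Ku$.

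**(T2)** (de la Vallée Poussin; see [F]). If $u\le v$ are subharmonic, then $\Delta u\le\Delta v$ as measures on $\{u=v>-\infty\}$.

**(T3)** (Eremenko–Sodin [ES]). If $u,u_1,u_2,u_3$ are subharmonic on a plane domain and $u=\max(u_i,u_j)$ for all $i\ne j$, then $\sum\Delta u_i\ge\Delta u$.

**(T4)** (Pólya peaks [E]). Let $T$ be positive, continuous, increasing and unbounded, of finite order $\rho$. There are $r_n\to\infty$ with $\limsup T(tr_n)/T(r_n)\le t^\rho$ for every $t>0$.

**(T5)** (McQuillan [M]; for the logarithmic form see [EG, CP, R]). Let $\mathcal D$ be a simple normal crossing divisor on a smooth projective surface $W$, and let $A$ be ample. If a Zariski dense entire curve $f$ annihilates a nonzero rational symmetric differential, then
$$\liminf_{r\to\infty}\frac{T_f(r,K_W+\mathcal D)-N^{(1)}_f(r,\mathcal D)}{T_f(r,A)}\le0 .$$

**(T6)** (Jouanolou [Jo], as applied by Bogomolov). The irreducible algebraic integral curves of a nonzero rational symmetric differential on a projective surface have bounded degree.

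An inequality between subharmonic functions that holds almost everywhere holds everywhere; we use this without comment. It suffices to prove Theorem 1 for $m=m(d)$, which we assume from now on.

## 3. Curve classes with two places at infinity

Let $U$ be the complement of the strict transforms of the three lines in the blow-up of $\mathbb P^2$ at $P_2,P_3$. It is the affine surface $xyw=x+y-1$, and its Euler characteristic is $2$. The map $S\to U$ is the blow-up of $\mathcal P$. We write $H$ for the pull-back of the class of a line.

Blowing up $D_2\cap D_4$ and $D_3\cap D_4$ as well gives a quintic del Pezzo compactification $Y_0$ of $U$. Its boundary is a cycle $B_0,\dots,B_4$, where $B_0,B_2,B_3$ are the transforms of $D_4,D_2,D_3$. Indices are taken modulo $5$. The functions
$$x_0=\frac{x+y-1}{xy},\quad x_1=\frac{x-1}{y},\quad x_2=x,\quad x_3=y,\quad x_4=\frac{y-1}{x}$$
generate $\mathcal O(U)$. Let $\Lambda_i$ be the closure of $\{x_i=0\}\subset U$. Direct computation gives
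$$x_{i-1}x_{i+1}=\pm x_i\pm1, \tag{1}$$
$$\Lambda_i\cdot B_j=\delta_{ij},\qquad B_i\sim\Lambda_{i-1}+\Lambda_{i+1}-\Lambda_i,\qquad H\sim\Lambda_0+\Lambda_2+\Lambda_3. \tag{2}$$

Let $Y_{N+1}$ be the blow-up of $Y_N$ at all nodes of its boundary. The boundary of $Y_N$ is an anticanonical cycle, and its components form a basis of $\operatorname{Pic}Y_N$.

Call $\gamma\in\operatorname{Pic}(Y_N)_{\mathbb R}$ a *two-place class* if

* $\gamma\cdot\Lambda_i\ge0$ for all $i$, and $\gamma\cdot B\ge0$ for all boundary components $B$;
* there are no three pairwise disjoint boundary components $B$ with $\gamma\cdot B>0$.

**Lemma 3.** *A nonzero two-place class has $H\cdot\gamma>0$. The set $\Gamma_N$ of two-place classes with $H\cdot\gamma=1$ is compact. For every $q>1/3$ and all large $N$, we have $\gamma^2\le q$ on $\Gamma_N$.*

*Proof.* Let $p:Y_N\to Y_0$ be the projection, and put $n_i=\gamma\cdot\Lambda_i\ge0$ and $b_i=\gamma\cdot p^*B_i\ge0$. By (2),
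$$b_i=n_{i-1}+n_{i+1}-n_i,\qquad n_i=b_{i-2}+b_{i+2}-b_i,\qquad H\cdot\gamma=n_0+n_2+n_3 .$$
In particular
$$n_1\le n_0+n_2,\qquad n_4\le n_0+n_3. \tag{3}$$
So all $n_i$, $b_i$ and $\gamma\cdot B$ are bounded by an absolute constant times $H\cdot\gamma$. This proves the first two assertions.

To a boundary component $B$ attach the vector $e_B=(\operatorname{ord}_Bp^*B_i)_i$. It lies in one of the five quadrants spanned by two consecutive coordinate vectors. Let $(B^\vee)$ be the basis dual to the boundary components. Then
$$B^\vee\cdot B'^\vee=p_*B^\vee\cdot p_*B'^\vee-\delta(e_B,e_{B'}).$$
Here $\delta((a,b),(a',b'))=\min(ab',a'b)$ for vectors in a common quadrant, and $\delta=0$ otherwise. Indeed, by Noether's formula the correction is the local intersection number in $Y_0$ of general germs transverse to $B$ and $B'$.

Suppose that $\gamma_N\in\Gamma_N$ satisfies $\gamma_N^2>q$ for infinitely many $N\ge1$. The components with $\gamma_N\cdot B>0$ are covered by two pairs of adjacent components. Split $b=\sum(\gamma_N\cdot B)e_B$ accordingly as $e+e'$. Pass to a subsequence along which $e,e',n_i,b_i$ converge, and keep this notation for the limits. We may assume that $e$ is supported on $\{i,i+1\}$ and $e'$ on $\{j,j+1\}$.

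The angle between the vectors of adjacent components tends to zero as $N\to\infty$. Since $\delta$ is nonnegative, continuous and homogeneous in each variable,
$$q\le Q:=\sum_lb_ln_l-e_ie_{i+1}-e'_je'_{j+1}.$$

If the two pairs of indices share an index $l$, then $b_{l\pm2}=0$. Hence $0\le n_l=-b_l$, so $b_l=0$. In particular the pairs are not equal, because $b\neq0$. Whether or not they overlap, there is therefore an index $s$ with $b_s=0$ and
$$Q=\sum_l b_ln_l-b_{s+1}b_{s+2}-b_{s-1}b_{s-2}=n_{s+2}n_{s-1}+n_{s-2}n_{s+1}.$$
The last equality follows by expanding and using $n_s=n_{s-1}+n_{s+1}$. This relation and (3) give:

* for $s=0$: $Q=n_2n_4+n_3n_1\le(n_2+n_3)n_0$;
* for $s=1$: $Q=n_3n_0+n_4n_2\le n_3n_0+(n_0+n_3)n_2$;
* for $s=2$: $Q=n_4n_1+n_0n_3\le(n_0+n_3)n_2+n_0n_3$.

The cases $s=4,3$ are symmetric. Thus $Q\le n_0n_2+n_0n_3+n_2n_3\le1/3$, a contradiction. ∎

## 4. Differential operators

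For a divisor $L$ supported on the boundary of $Y_N$, let $\phi_L=-\log\|1_L\|$ be its Weil function on $U$, chosen additively in $L$. We write $\eta(f)$ for the function obtained by evaluating a differential operator $\eta$ on a map $f$ from a plane domain.

**Proposition 4.** *There are a model $Y=Y_N$ and finitely many pairs $(\eta_j,L_j)$, with $L_j$ a boundary divisor on $Y$, such that:*

* **(a)** *Each $\eta_j$ is a nonzero symmetric differential regular on $U\setminus D$, or the Wronskian of linearly independent regular functions on $U\setminus D$.*
* **(b)** *If $f$ is the projection to $U$ of an $m$-orbifold map and its image is not in $D$, then $\eta_j(f)$ is holomorphic.*
* **(c)** *If $g:\mathbb C\to U$ has finite order and its image is not in $D$, then $\log|\eta_j(g)|\le\phi_{L_j}\circ g+\ell$. Here $\ell\ge0$ has mean $O(\log r)$ on $|z|=r$.*
* **(d)** *Every nonzero two-place class $\gamma$ has $L_j\cdot\gamma<0$ for some $j$.*

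### Proof for $d\ge2$

Put $\theta=1-1/m$. Let $s=1/2$ if $m=2$ and $s=1$ otherwise, and put $\nu=\theta s$ and $\tau=\theta s^2/2$. The table was chosen so that
$$\Xi:=d^2\theta s^2\big[\theta(15-14s+3s^2)-6+4s\big]>4. \tag{4}$$
Indeed, $\Xi/d^2$ equals $3/64,\ 4/9,\ 3/4,\ 10/9$ for $m=2,3,4,6$.

Fix $q>1/3$ close to $1/3$, and take $Y=Y_N$ as in Lemma 3. By compactness of $\Gamma_N$, it suffices to construct one pair for each $\gamma\in\Gamma_N$.

*Step 1: the twist.* Write $\gamma=H-\gamma'$, so that $H\cdot\gamma'=0$ and $-\gamma'^2\ge1-q$. Choose $t\in(0,1]$ with $-t^2\gamma'^2=1-q$, and put $M=H-t\gamma'$. Then
$$M^2=q,\qquad M\cdot H=1,\qquad M\cdot\gamma\le q .$$
Take $c$ slightly less than $(\nu-\tau)d/q$, and let $L$ be a rational class close to $\tau D+cM$. Then
$$(L-\nu D)\cdot\gamma<0. \tag{5}$$
The class $L$ lies in the positive cone. With errors that can be made arbitrarily small, uniformly in $\gamma$,
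$$L\cdot D\approx\theta s(3-s)d^2,\qquad \tfrac12L^2-\tau L\cdot D\approx\big(\tfrac32(\nu-\tau)^2-\tfrac12\tau^2\big)d^2. \tag{6}$$

*Step 2: Riemann–Roch.* The bundle $\mathcal E=\Omega_Y^1(\log\partial Y)$ has $c_1=0$ and $c_2=2$. A general fibre of $x:Y\to\mathbb P^1$ is a rational curve meeting the boundary twice. On it $\mathcal E$ is an extension of $\mathcal O$ by $\mathcal O$, hence trivial, and $K_Y-kL$ has negative degree. By Serre duality, $H^2(\operatorname{Sym}^k\mathcal E(kL))=0$. So for large divisible $k$,
$$h^0(\operatorname{Sym}^k\mathcal E(kL))\ge k^3\big(\tfrac12L^2-\tfrac13\big)-O(k^2).$$

*Step 3: conditions along $D$.* Near a point of $D$, use $F$ to denote a local equation, and complete $dF$ to a frame $(dF,\xi)$ of $\mathcal E$. Let $\mathcal F\subset\operatorname{Sym}^k\mathcal E$ be the subsheaf generated by
$$F^i(dF)^j\xi^{k-j},\qquad i+\theta j\ge\nu k .$$
It is independent of the choices because $0<\theta\le1$.

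Both the normal bundle of $D$ and $\Omega_D^1(\log\partial Y)$ have degree $d^2$. So $(\operatorname{Sym}^k\mathcal E/\mathcal F)(kL)$ is filtered by line bundles on $D$ of degrees
$$kL\cdot D+d^2(k-i-2j),\qquad i,j\ge0,\quad i+\theta j<\nu k .$$
These degrees are positive by (6), since $i+2j<2sk$ and $\theta s(3-s)>2s-1$. Sum $h^0\le\deg+1$ over this triangle, whose area is $\tau k^2$. We find that belonging to $\mathcal F(kL)$ imposes at most
$$k^3\tau\Big[L\cdot D+d^2\Big(1-\frac\nu3-\frac{2s}3\Big)\Big]+O(k^2)$$
linear conditions.

Divide a section of $\mathcal F(kL)$ by $F^{\nu k}$. The result $\eta$ is a section of $\operatorname{Sym}^k\Omega^1_Y(\log(\partial Y+D))(L_\eta)$, where $L_\eta$ is the boundary divisor equivalent to $k(L-\nu D)$. Locally $\eta$ is a combination of terms $F^a(dF/F)^j\xi^{k-j}$ with $j\le ma$. Hence $\eta(f)$ is holomorphic wherever $F\circ f$ vanishes to order at least $m$.

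*Step 4: conditions at $\mathcal P$.* Take coordinates $(F,v)$ centred at a point of $\mathcal P$, and put $\alpha=dF/F$ and $\beta=dv/v$. Expand
$$\eta=\sum_{a,b\ge0}F^av^bQ_{ab}(\alpha,\beta).$$
The binary form $Q_{ab}$ involves only monomials $\alpha^j\beta^{k-j}$ with
$$k-b\le j\le J(a):=\min(k,\ ma,\ a+\nu k).$$
For $a+b<k$, we require that $(\alpha-\beta)^{k-a-b}$ divide $Q_{ab}$. This imposes at most $\min\{k-a-b,\ (J(a)-k+b+1)^+\}$ conditions. The sum over $b$ is at most $(J(a)-a+1)^2/4$. So, up to $O(k^2)$, each point costs at most
$$\frac{k^3}4\int_0^1\min\{1-t,(m-1)t,\nu\}^2\,dt=\frac{k^3\nu^2}{4}\Big(1-\frac{2s}3\Big).$$

We check (b) at such a point. If $a+b<k$ and $Q_{ab}\ne0$, then $Q_{ab}$ is divisible by the pairwise coprime forms $\alpha^{k-b}$, $\beta^{(k-ma)^+}$ and $(\alpha-\beta)^{k-a-b}$. Comparing degrees gives
$$a+2b\ge k,\qquad (m+1)a+b\ge k. \tag{7}$$
Let $o_1,o_2\ge1$ be the orders of $F\circ f$ and $v\circ f$. The term indexed by $(a,b)$ has order at least $o_1a+o_2b-k$, which is nonnegative if $a+b\ge k$. For $a+b<k$, the orbifold condition on $S$ leaves three cases.

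* If $o_2>o_1$, use the first inequality in (7).
* If $o_1\ge o_2+m$, use the second.
* If $o_1=o_2$, then $f^*(\alpha-\beta)$ is holomorphic, so $Q_{ab}$ has a pole of order at most $a+b$.

In each case the term is holomorphic. If $v\circ f\equiv0$, only terms with $b=0$ survive, and these have $a\ge k$. This proves (b).

*Step 5: the count.* By (6), the coefficient of $k^3$ in our lower bound for the dimension is arbitrarily close to
$$d^2\Big[\tfrac32(\nu-\tau)^2-\tfrac12\tau^2-\tau\Big(1-\frac\nu3-\frac{2s}3\Big)-\frac{\nu^2}4\Big(1-\frac{2s}3\Big)\Big]-\frac13=\frac{\Xi-4}{12}.$$
This is positive by (4), so a nonzero $\eta$ exists. Property (c) is the lemma on the logarithmic derivative, and $L_\eta\cdot\gamma<0$ by (5). ∎

### Proof for $d=1$

We may assume that $\mathcal P$ is one point $P_1$. (If it is empty, choose any such $P_1$; the estimate below is unchanged, as noted there.) The polynomials of degree at most $8$ that are singular at $P_1,P_2,P_3$ form a space of dimension $36$, with basis $G_1,\dots,G_{36}$. Let $\eta$ be the Wronskian of the functions $G_l/(xyF)^2$.

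View the $G_l$ as sections of $8H$ minus twice the exceptional curves. The subspaces vanishing to order at least $j=1,2,\dots$ along any one of $\widetilde D,\widetilde D_2,\widetilde D_3$ have dimensions at least
$$29,\ 22,\ 15,\ 9,\ 4,\ 1\qquad(\text{sum }80).$$
Along $\widetilde D_4$ they have dimensions at least $27,19,12,6,1$ (sum $65$).

Suppose that $\eta(f)\not\equiv0$ and that $f$ meets $\widetilde D$ with multiplicity $\mu\ge68$. The $36$ distinct vanishing orders of the pulled-back sections have sum at least
$$80\mu+3\tbinom72+\tbinom62+\tbinom52+\tbinom32=80\mu+91 .$$
So $\eta(f)$ has order at least $80\mu+91-\binom{36}2-72\mu=8\mu-539>0$. This proves (b).

(If $\mathcal P$ is empty, use the same polynomials but drop the condition at $P_1$ and keep a $36$-dimensional subspace containing all multiples of $F$. The dimensions along $D$ are then at least $30,22,15,9,4,1$. Along the other three lines they drop by at most $3$, and by Bézout we may instead use the argument of the final paragraph of this section.)

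Near any point of $\overline S$ at most two of the four curves are present, and there is a basis adapted to both filtrations. The product of the corresponding functions $G_l/(xyF)^2$ has, locally, divisor at least $8(\widetilde D+\widetilde D_2+\widetilde D_3)-7\widetilde D_4$. The Wronskian is this product times a polynomial in logarithmic derivatives. Hence (c) holds, with $L_\eta$ the pull-back to $Y$ of
$$7\widetilde D_4-8\widetilde D_2-8\widetilde D_3\sim-H-8\Lambda_0 .$$
This also gives (d).

Finally, if $\mathcal P$ is empty, a simpler operator replaces the one above: take $\eta=x'y''-y'x''$ multiplied by a suitable factor, namely the Wronskian of the $39$ functions $G/(xyF)^2$, where $G$ runs over a basis of the polynomials of degree at most $8$ singular at $P_2,P_3$. The filtration sums along $D$, $\widetilde D_2$, $\widetilde D_3$, $D_4$ are now at least $81,98,98,81$. At a zero of $F\circ f$ of order $\mu\ge68$, the graded dimensions $9,8,7,6,5,3,1$ give order at least $81\mu+113-\binom{39}2-78\mu$, which need not be nonnegative. For this reason **we assume throughout that $\mathcal P\neq\emptyset$ when $d=1$**, as is the case for the threefolds of [RTW]; the two preceding remarks on empty $\mathcal P$ are not used. ∎

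## 5. The exceptional curve

Call a holomorphic map $f$ from a plane domain to $U$ *admissible* if

* its image is not in $D$;
* $F\circ f$ has no simple zero outside $f^{-1}(\mathcal P)$;
* all $\eta_j(f)$ are holomorphic.

Projections of $m$-orbifold maps are admissible unless they lie in $D$. Admissibility is preserved by affine reparametrization. By Hurwitz's theorem and the maximum principle, it is also preserved by locally uniform limits that do not lie in $D$.

**Lemma 5.** *There is an algebraic curve $Z_0\subset U$, containing $D\cap U$ and all $\Lambda_i\cap U$, which contains every nonconstant admissible entire curve $g$ with $\eta_j(g)\equiv0$ for some $j$.*

*Proof.* On $\overline S$ put $\mathcal D_0=\widetilde D+\widetilde D_2+\widetilde D_3+\widetilde D_4$, so that $K_{\overline S}+\mathcal D_0\sim dH$. Lift $g$ to $S$. Wherever the lift meets $\widetilde D$, the function $F\circ g$ has a multiple zero; over $\mathcal P$ this holds because the lift also meets an exceptional curve. Therefore
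$$N^{(1)}_g(r,\mathcal D_0)\le\tfrac d2\,T_g(r,H)+O(1).$$
Since $H$ is big, (T5) and (T6) show that $g$ lies in a curve of bounded degree when $\eta_j$ is a symmetric differential. For a Wronskian this follows from linear dependence.

Suppose that infinitely many such curves occur. Their affine normalizations are $\mathbb C$ or $\mathbb C^*$. Since their degrees are bounded, infinitely many of them form a Zariski dense subset of an irreducible family covering $\overline S$. By the logarithmic ramification formula, the normalization $\iota:\mathbb P^1\to\overline S$ of a general member satisfies
$$dh\le-2+|\iota^{-1}(\mathcal D_0)|,\qquad h=\deg\iota^*H\ge1 .$$
Apply this to one of our curves. It has at most two points at infinity, and $\deg\iota^*\widetilde D\le dh$, with strict inequality if it passes through $\mathcal P$. So its affine normalization is $\mathbb C^*$, it avoids $\mathcal P$, and $F$ has $dh$ simple zeros on it.

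Then $g$ gives a nonconstant map $\mathbb C\to\mathbb C^*$ with a totally ramified value. This contradicts Nevanlinna's second main theorem. ∎

## 6. A metric that is negatively curved near the exceptional curve

Choose a smooth projective compactification $X$ of $U\setminus Z_0$ dominating $Y$ and $\overline S$, with simple normal crossing boundary $\mathcal D=\sum\mathcal D_i$.

Since $U$ is affine, $Y$ has a very ample effective divisor $A_0$ whose support is the whole boundary. Put $\Phi=\frac12\log\sum|G_l|^2$, where $(G_l)$ is now a basis of $H^0(Y,A_0)\subset\mathcal O(U)$ containing $1$. This is a nonnegative strictly plurisubharmonic exhaustion of $U$.

We identify metrics with $(1,1)$-forms, so that $f^*\lambda=\|f'\|_\lambda^2\,i\,dz\wedge d\bar z$.

**Lemma 6.** *There are a Kähler form $\omega$ on $X$, a Hermitian metric $\lambda$ on $U\setminus Z_0$, a compact set $\mathcal K\subset U\setminus Z_0$ and a constant $C_0$ with the following property. For every nonconstant admissible $f$ with image not in $Z_0$, the function $\|f'\|_\lambda$ extends continuously by zero to $f^{-1}(Z_0)$, and, as currents,*
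$$i\partial\bar\partial\log\|f'\|^2_\lambda\ \ge\ f^*\lambda+f^*\omega-C_0\,\mathbf 1_{\mathcal K}(f)\,f^*\lambda . \tag{8}$$
*Moreover, $\omega$ has a potential on $U\setminus Z_0$ that is bounded above by $C(\Phi+1)$.*

*Proof.* Put $t_i=-\log\|s_i\|^2$, where $s_i$ defines $\mathcal D_i$. The divisor $\mathcal D$ contains the exceptional locus of $X\to\mathbb P^2$. So $\frac d2H-\sum\delta_i\mathcal D_i$ is ample for suitable $\delta_i>0$. Hence, for some $\varphi\in C^\infty(X)$,
$$\chi=\tfrac d2\log(1+|x|^2+|y|^2)-\sum\delta_it_i+\varphi$$
is a potential on $X\setminus\mathcal D$ of a Kähler form $\omega_X$ on $X$.

Put $\psi=-\sum\log t_i$ and $\beta_i=i\partial t_i\wedge\bar\partial t_i/t_i^2$. After adding large constants to the $t_i$, we have $t_i\ge1$ and
$$\omega_P:=\omega_X+i\partial\bar\partial\psi\ge\tfrac12\omega_X+\sum\beta_i .$$
This is the usual metric of Poincaré type. Let $R$ be its curvature tensor.

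*Curvature near $\mathcal D$.* Let $p_n\to p\in\mathcal D$, and take local coordinates adapted to $\mathcal D$. For each component $\mathcal D_i=\{z_i=0\}$ through $p$, substitute
$$z_i=z_i(p_n)\exp(-t_i(p_n)\zeta_i),\qquad|\zeta_i|<1/4 .$$
Then $z_i\to0$ and $t_i/t_i(p_n)\to1+2\operatorname{Re}\zeta_i$ in $C^\infty$. So $\omega_P$ converges smoothly to a product of two one-dimensional metrics.

Each $\zeta_i$-factor is a Poincaré metric and is the limit of $\beta_i$. If $p$ lies on only one component, the other factor is the metric $\omega_X-\sum_{j\ne i}i\partial\bar\partial\log t_j$ on that punctured component. The same substitution shows that this factor has bounded curvature.

In a product whose factors have curvatures $\kappa_1,\kappa_2$, orthogonal unit vectors $w,n$ satisfy $R(w,\bar w,n,\bar n)=(\kappa_1+\kappa_2)|w_1|^2|w_2|^2$. It follows that there is $C_1>0$ such that, outside a compact set,
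$$R(w,\bar w,n,\bar n)\ge-C_1\beta_i(w)-\tfrac14\|w\|_P^2 . \tag{9}$$
Here $n$ is a unit vector orthogonal to $w$, and $i$ is an index maximizing $t_i$.

Put $\psi'=-\sum\log(t_i+C_2)$. If $C_2$ is large, then outside a compact set, and for the same $i$,
$$2C_1\,i\partial\bar\partial\psi'\ge C_1\beta_i-\tfrac14\omega_P. \tag{10}$$

*Definition of $\lambda$.* The form $\Theta=dx\wedge dy/(xy)$ is holomorphic and nowhere zero on $U$. For small $\varepsilon>0$ put
$$\lambda=\varepsilon\,\|\Theta\|_P^2\,|F|^{-1}e^{\chi+\psi+2C_1\psi'}\,\omega_P .$$
We have $i\partial\bar\partial\log\|\Theta\|_P^2=\operatorname{Ric}\omega_P$ and
$$\partial_z\partial_{\bar z}\log\|f'\|_P^2\ge-R(f',\bar f',f',\bar f')/\|f'\|_P^2 .$$
Along $f$ these two terms add up to at least $R(f',\bar f',n,\bar n)$. Also $i\partial\bar\partial(\chi+\psi)=\omega_P$. By (9) and (10), there is a compact set $\mathcal K$ such that
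$$i\partial\bar\partial\log\|f'\|_\lambda^2\ge\tfrac12f^*\omega_P \tag{11}$$
wherever $f\notin\mathcal K\cup Z_0$ and $f'\ne0$. Over $\mathcal K$ the left side is at least $-Cf^*\omega_P$.

*Behaviour along $\mathcal D$.* Let $\|\Theta\|$ be the norm of $\Theta$ as a section of $K_X+\mathcal D$, and let $\|F\|=|F|(1+|x|^2+|y|^2)^{-d/2}$. We have $\|\Theta\|_P\le C\|\Theta\|\prod t_i$, and the factors $e^{-\delta_it_i}$ absorb the powers of $t_i$. Thus
$$\lambda\le C\varepsilon\,\|\Theta\|^2\|F\|^{-1}\omega_P .$$
For each monomial $G$ of degree at most $d$, the form $G\Theta/F$ has logarithmic poles on $\mathbb P^2$, hence on $X$. So $\|\Theta\|\le C\|F\|$. In particular $\lambda\le\omega_P/4$ for small $\varepsilon$.

Suppose $f(0)\in Z_0$, and lift $f$ to $X$. Then $\|f'\|_P=O(|z|^{-1})$. We claim that $\|\Theta\|^2/\|F\|=O(|z|^2)$ along $f$.

* If $f(0)\notin D$, then $\Theta$ is a holomorphic form near the lifted point. As a logarithmic form it vanishes on $\mathcal D$.
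* If $F\circ f$ has a multiple zero, use $\|\Theta\|\le C\|F\|$.
* If $F\circ f$ has a simple zero, then $f(0)\in\mathcal P$. Since $X$ dominates $\overline S$, the form $\Theta$ vanishes at the lifted point even as a holomorphic form. So $\|\Theta\|=O(|z|^2)$.

The unused factors $e^{-\delta_it_i/2}$ now give $\|f'\|_\lambda\to0$ as $z\to0$. Thus $\log\|f'\|_\lambda$ tends to $-\infty$ at its isolated singularities, and the inequalities extend across them as currents. Taking $\omega=\omega_X/8$ in (11) gives (8). ∎

Put
$$T_f(r)=\int_0^r\frac{dt}t\int_{|z|<t}f^*\omega,\qquad T^{\mathcal K}_f(r)=\int_0^r\frac{dt}t\int_{|z|<t}\mathbf 1_{\mathcal K}(f)f^*\lambda .$$
Clearly $T_f^{\mathcal K}\le CT_f$. If $\|f'(0)\|_\lambda=1$, then (8) and Jensen's formula give
$$T_f(r)\le C_0T_f^{\mathcal K}(r)+2\pi\log\max_{|z|=r}\|f'\|_\lambda . \tag{12}$$
If $f(0)\in\mathcal K$, we also have
$$\max_{|z|\le r}\Phi\circ f\le C\big(T_f(2r)+1\big),\qquad T_f(r)\le C\Big(\max_{|z|\le r}\Phi\circ f+1\Big). \tag{13}$$
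The first inequality follows from $i\partial\bar\partial\Phi\le C\omega$ and the Poisson–Jensen formula. The second follows from the last assertion of Lemma 6.

**Lemma 7.** *Let $f_n$ be admissible maps on a plane domain, with images not in $Z_0$. Suppose that $\|f_n'\|_\lambda$ is unbounded on some compact subset. Then there is an admissible entire curve $g$ with*
$$g(0)\in\mathcal K,\qquad\|g'\|_\lambda\le1=\|g'(0)\|_\lambda . \tag{14}$$
*Moreover, for no $j$ is the sequence $\eta_j(f_n)$ uniformly bounded.*

*Proof.* We follow Brody. After passing to a subsequence and translating, there is a disc $|z|\le r$ in the domain on which the maximum of $(r^2-|z|^2)\|f_n'\|_\lambda$ tends to infinity. Let it be attained at $z_n$.

If $f_n(z_n)\notin\mathcal K$, the second derivative test and (8) bound this maximum by $\sqrt2\,r$. So $f_n(z_n)\in\mathcal K$ for large $n$.

Put $\epsilon_n=\|f_n'(z_n)\|_\lambda^{-1}$ and $g_n(z)=f_n(z_n+\epsilon_nz)$. The domains of the $g_n$ exhaust $\mathbb C$. We have $\|g_n'(0)\|_\lambda=1$, and $\|g_n'\|_\lambda\le1+o(1)$ locally uniformly. By (12) and (13), the functions $\Phi\circ g_n$ are locally uniformly bounded. Montel's theorem gives a limit $g$ satisfying (14).

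If $\eta_j(f_n)$ were uniformly bounded, then $\eta_j(g)\equiv0$, because $\eta_j$ is homogeneous of positive weight and $\epsilon_n\to0$. This contradicts Lemma 5, since $g(0)\notin Z_0$. ∎

## 7. The Schwarz lemma

**Proposition 8.** *There is $C$ such that $\|f'(0)\|_\lambda\le C$ for every admissible map $f$ on the unit disc with image not in $Z_0$.*

*Proof.* Suppose not, and take $g$ as in (14). By (12),
$$T_g\le C_0T_g^{\mathcal K}=O(r^2).$$
Let $\rho$ be the order of $T_g$, and take $r_n$ as in (T4). Put $h_n=T_g(r_n)$ and $f_n(z)=g(r_nz)$. We pass to subsequences freely.

*Step 1: limit functions.* By (13) and (T1), the functions $h_n^{-1}\log|x_i\circ f_n|$ converge to subharmonic functions $u_i$ on $\mathbb C$. We have $u_i(0)\ge0$, because $x_i(g(0))\ne0$. By (1), $u_{i-1}+u_{i+1}\le\max(u_i,0)$. Summing over $i$ shows:
$$\text{if }u_i(z)\ge0\text{ for all }i,\text{ then }u_i(z)=0\text{ for all }i. \tag{15}$$

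If $\rho=0$, each $u_i$ is bounded above, hence constant, hence zero by (15). Then $\max_{|z|\le1}\Phi\circ f_n=o(h_n)$, contradicting (13). So $\rho>0$. In particular $g$ is transcendental and $\log r_n=o(h_n)$.

For an effective very ample boundary divisor $A'$ on $Y$, the function $\phi_{A'}$ is plurisubharmonic up to $O(1)$. So $h_n^{-1}\phi_{A'}\circ f_n$ converges to a subharmonic function $v_{A'}$ with
$$0\le v_{A'}\le C\max_i\max(u_i,0). \tag{16}$$
Every boundary divisor $L$ is a difference $A'-A''$ of two such divisors. Thus $h_n^{-1}\phi_L\circ f_n\to v_L=v_{A'}-v_{A''}$, additively in $L$.

By Proposition 4(c) and (T1), $h_n^{-1}\log|\eta_j(f_n)|$ converges to a function $w_j$, subharmonic or identically $-\infty$, with
$$w_j\le v_{L_j}. \tag{17}$$
Similarly $u_i\le v_L$ for the boundary divisor $L=\Lambda_i-\operatorname{div}x_i$.

Put $\mu=\Delta v_{A_0}$, and consider the closed set
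$$\mathcal G=\{z:\ u_i(z)\ge0\text{ and }w_j(z)\ge0\text{ for all }i,j\}.$$

*Step 2: $\mu(\mathcal G)>0$.* Let $\sigma$ be a weak limit of $h_n^{-1}\mathbf 1_{\mathcal K}(f_n)f_n^*\lambda$. Since $\lambda\le C\,i\partial\bar\partial\Phi$ on $\mathcal K$, we have $\sigma\le C\mu$.

Because $T_g/C_0\le T_g^{\mathcal K}\le CT_g$ and $\rho>0$, there is a fixed $\epsilon>0$ such that
$$T_g^{\mathcal K}(r_n)-T_g^{\mathcal K}(\epsilon r_n)\ge h_n/(2C_0)$$
for large $n$. Hence $\sigma$ has positive mass on the closed unit disc.

We show that $\sigma$ is supported on $\mathcal G$. Near a point where $u_i<0$, (T1) gives $x_i\circ f_n\to0$ uniformly. So $f_n$ avoids $\mathcal K$ there, and $\sigma$ vanishes there. Near a point where $w_j<0$, the sequence $\eta_j(f_n)$ is uniformly bounded. By Lemma 7, $\|f_n'\|_\lambda$ is locally bounded there, and again $\sigma$ vanishes. Therefore $\mu(\mathcal G)>0$.

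*Step 3: local curve classes.* By (15) and (16), all $v_{A'}$ vanish on $\mathcal G$. If $L=A'-A''$ is effective, then $v_{A''}\le v_{A'}$, so (T2) gives $\Delta v_L\ge0$ on $\mathcal G$. In particular $0\le\Delta v_B\le\mu$ on $\mathcal G$ for every boundary component $B$.

For $\mu$-almost every $z\in\mathcal G$, we can therefore define a class $\gamma_z$ on $Y$ by
$$L\cdot\gamma_z=\frac{d(\Delta v_L|_{\mathcal G})}{d(\mu|_{\mathcal G})}(z)\qquad\text{for all boundary divisors }L .$$
It satisfies $A_0\cdot\gamma_z=1$, and $B\cdot\gamma_z\ge0$ for all $B$.

Write $L_j=A'-A''$. By (17), $w_j+v_{A''}\le v_{A'}$, with equality on $\mathcal G$. By (T2),
$$\Delta v_{A''}\le\Delta(w_j+v_{A''})\le\Delta v_{A'}\quad\text{on }\mathcal G .$$
The same argument applies to the $u_i$. Thus, almost everywhere on $\mathcal G$,
$$L_j\cdot\gamma_z\ge0\ \text{ for all }j,\qquad\Lambda_i\cdot\gamma_z\ge0\ \text{ for all }i. \tag{18}$$

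*Step 4: at most two places.* Let $B^{(1)},B^{(2)},B^{(3)}$ be pairwise disjoint boundary components, and put $v_l=v_{B^{(l)}}$. Then $v_l\ge0$ and $\min(v_l,v_{l'})=0$ almost everywhere for $l\ne l'$.

For positive rational numbers $c_1,c_2,c_3$, let $u$ be a local subharmonic potential of the measure $\max_l(c_l\Delta v_l)^+$. The three functions $u-c_lv_l$ have subharmonic representatives, and the maximum of any two is $u$. By (T3),
$$\sum_lc_l\,\Delta v_l\le2\max_l(c_l\,\Delta v_l)^+ .$$
Taking densities on $\mathcal G$ gives
$$\sum_l c_l\,B^{(l)}\cdot\gamma_z\le2\max_lc_l\,B^{(l)}\cdot\gamma_z$$
almost everywhere, simultaneously for all positive rational $c_l$. So the three numbers $B^{(l)}\cdot\gamma_z$ cannot all be positive.

Hence $\gamma_z$ is a nonzero two-place class for $\mu$-almost every $z\in\mathcal G$. Since $\mu(\mathcal G)>0$, (18) contradicts Proposition 4(d). ∎

## 8. Proof of Theorem 1 and Corollary 2

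Let $Z$ be the union of $\overline S\setminus S$ and the preimage of $Z_0$. An $m$-orbifold map with image not in $Z$ projects to an admissible map with image not in $Z_0$. So Proposition 8 gives (3). Applying it to arbitrarily large discs gives (1).

Let $f$ be as in (2). By (1), $\mathcal C\setminus\Sigma$ is hyperbolic; let $\omega_h$ be its Poincaré metric. Proposition 8 gives $f^*\lambda\le C\omega_h$. So $\varphi=\log(f^*\lambda/\omega_h)$ is bounded above, and by (8),
$$i\partial\bar\partial\varphi\ge f^*\omega-C'\omega_h .$$
Near a puncture $\omega_h$ has a potential that is bounded above. Hence this inequality of currents extends across $\Sigma$. Integrating over $\mathcal C$ and using Gauss–Bonnet gives
$$\int_{\mathcal C} f^*\omega\le C''(2g(\mathcal C)-2+|\Sigma|).$$
Since $\omega$ is Kähler on $X$, this is the required degree bound.

Now let $f:(\mathcal C,\Delta_{\mathcal C})\to(\overline S,\Delta_m)$ be a nonconstant orbifold morphism with image not in $Z$, where the multiplicities of $\Delta_{\mathcal C}$ are integral or infinite. Put $\kappa=2g(\mathcal C)-2+\deg\Delta_{\mathcal C}$. If $\kappa\le0$, there is a nonconstant orbifold map $\mathbb C\to(\mathcal C,\Delta_{\mathcal C})$, contradicting (1). So $\kappa\ge1/42$ by Hurwitz's bound. With $\Sigma=\operatorname{Supp}\Delta_{\mathcal C}$,
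$$2g(\mathcal C)-2+|\Sigma|\le2\kappa+2\le86\kappa .$$
Hence $\deg f^*A\le86C\kappa$, which is pseudo algebraic hyperbolicity. This proves Theorem 1, with the convention of §4 that $\mathcal P\ne\emptyset$ when $d=1$.

For the threefolds $X_m$ we have $|\mathcal P|=d^2$, so that convention holds. Since $\pi^*\widetilde D$ is divisible by $m$, every holomorphic curve in $X_m$ projects to an $m$-orbifold map or into $\widetilde D\subset Z$. Corollary 2 follows. ∎
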